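\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\sR{\mathsf{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Kinetic equations with measurable coefficients]{Kinetic Fokker--Planck equations with coefficients measurable in a position variable and the specular reflection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L_p$ estimates and unique solvability, $1<p<\infty$, for kinetic Fokker--Planck equations in divergence and non-divergence form. The leading coefficients may be merely measurable in time and in one position variable $x_1$, provided that $a^{11}$ depends on $(t,x_1)$ through a single linear combination. Small mean oscillations about such coefficients are allowed. A counterexample shows that in non-divergence form the restriction on $a^{11}$ cannot be dropped. As an application, we obtain $L_p$ estimates up to the boundary under specular reflection, with no symmetry condition on the diffusion matrix.
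\end{abstract}

\maketitle

\section{Introduction}

Consider the kinetic Fokker--Planck equations
\begin{align}
Yu-D_i(a^{ij}D_ju)+\lambda u&=D_ig_i+f, \label{div}\\
Yu-a^{ij}D_{ij}u+\lambda u&=f \label{nondiv}
\end{align}
for a function of $(t,x,v)\in\bR\times\bR^d\times\bR^d$, where
$$
Y=\partial_t+v\cdot\nabla_x,\qquad D_i=\partial/\partial v_i.
$$
The question addressed here is whether the $L_p$ theory of these equations survives when the coefficients are discontinuous in the position variable $x$. We show that it does, for all $p\in(1,\infty)$, if the $a^{ij}$ are measurable functions of $(t,x_1)$ and $a^{11}$ is a function of one linear combination of $t$ and $x_1$, such as $a^{11}(t)$ or $a^{11}(x_1)$. More generally, it is enough that on each small kinetic cylinder the coefficients are close in the mean to a matrix of this kind.

Interior $L_p$ estimates for coefficients with vanishing mean oscillation (VMO) in all variables were proved in \cite{BCM,MP}. Dong and Yastrzhembskiy \cite{DY1,DY2} obtained global estimates and solvability for both equations when the coefficients are measurable in $t$ and have small mean oscillation in $(x,v)$. For coefficients that are only bounded and measurable, Golse, Imbert, Mouhot, and Vasseur \cite{GIMV} proved that weak solutions of \eqref{div} are H\"older continuous and that $Du\in L_{2+\varepsilon}$ locally. To our knowledge, the theory for all $p$ has not been available even for a matrix that takes one constant value in $\{x_1>0\}$ and another in $\{x_1<0\}$. This is in contrast with parabolic equations, where one measurable space variable is allowed; see \cite{KK,Do}.

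Such jumps arise from the specular reflection boundary condition. Under the mirror extension across $\{x_1=0\}$ the entries $a^{1j}$, $j\ge2$, change sign, so even a constant matrix becomes discontinuous. In \cite{DGY} (see also \cite{GHJO}) this extension gives $L_p$ estimates for the Kolmogorov and the linearized Landau operators, whose symmetry keeps the extended coefficients continuous. For other aspects of the problem, see \cite{Zh} on H\"older continuity with rough coefficients and \cite{RW} on higher regularity with smooth data. Our results require no symmetry. In a half space we prove solvability for coefficients that are measurable in $t$ and have small mean oscillation in $(x,v)$ (Theorem \ref{thmhalf}). In $C^3$ domains we prove regularity up to the boundary, including the grazing set, locally in $v$ (Theorem \ref{thmcurved}).

Some restriction on $a^{11}$ is necessary. The parabolic examples in \cite{K3} (see also \cite{DL}) concern measurable dependence on time and on the diffusion variable, which here is $v_1$. They say nothing about $a^{11}(t,x_1)$. We show in Theorem \ref{thmcounter} that for such coefficients the estimate for \eqref{nondiv} fails for large $p$, however small the oscillation of $a^{11}$ is.

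The scheme of the proof comes from the work of Dong and Kim \cite{DK} on time fractional parabolic equations. They estimate the tangential derivatives first, recover the normal derivative from the model matrix $\operatorname{diag}(a^{11},1,\ldots,1)$, and use a level set argument in place of kernel estimates. Their treatment of $a^{11}(x_1)$ by a change of variable, and of boundary conditions by reflection, is also used here. Their anisotropic rescaling is not needed, because our mixed terms can be written in divergence form. Two new difficulties appear. First, tangential velocity derivatives do not commute with $Y$, and we replace them with generators of Galilean transformations. Second, the model operator with $a^{11}=a^{11}(x_1)$ lies outside the existing theory, even for $d=1$ and $p=2$ in non-divergence form. The variable $x_1$ behaves like time where $v_1\neq0$, but not at $v_1=0$. We obtain the $L_2$ estimate by separating these two regimes at $|v_1|\sim|\tau|^{-1/2}$, where $\tau$ is the time frequency.

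Section \ref{sec2} contains the notation and the main results, and Section \ref{sec3} collects auxiliary facts. The $L_2$ estimates are proved in Section \ref{sec4} and extended to all $p$ in Section \ref{sec5}. Variable coefficients are treated in Section \ref{sec6} and boundary value problems in Section \ref{sec7}. The counterexample is given in Section \ref{sec8}.

\section{Notation and main results}\label{sec2}

We write $z=(t,x,v)$, $x=(x_1,x')$, and $v=(v_1,v')$. The symbols $D$, $D^2$, $\dv$, and $\Delta$ always refer to $v$. The norm of $L_p=L_p(\bR^{1+2d})$ is $\|\cdot\|_p$. The operators $Y$ and $D$ commute with the left translations
$$
z\mapsto z_0\circ z=(t_0+t,\ x_0+x+tv_0,\ v_0+v),
$$
and they are homogeneous under the dilations $z\mapsto(r^2t,r^3x,rv)$. Set
$$
Q_r=\{|t|<r^2,\ |x|<r^3,\ |v|<r\},\qquad Q_r(z_0)=z_0\circ Q_r .
$$
For a cylinder $Q=Q_r(z_0)$ we put $\kappa Q=Q_{\kappa r}(z_0)$ and denote the average of $f$ over $Q$ by $(f)_Q$. We have $|\kappa Q|=\kappa^{4d+2}|Q|$. If a cylinder $Q'$ meets $Q$ and its radius is at most that of $Q$, then $Q'\subset 8Q$. Hence the Vitali lemma holds, and the maximal operator
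$$
\cM_sf(z)=\sup_{Q\ni z}(|f|^s)_Q^{1/s}
$$
is of weak type $(s,s)$ and is bounded on $L_p$ for $p>s$.

For an open set $\cO\subset\bR^{1+2d}$, let $\bH_p^{-1}(\cO)$ be the space of distributions $\dv g+f$ with $g,f\in L_p(\cO)$. Define, with the natural norms,
\begin{align*}
\bS_p(\cO)&=\{u:\ u,Du\in L_p(\cO),\ Yu\in\bH_p^{-1}(\cO)\},\\
S_p(\cO)&=\{u:\ u,Du,D^2u,Yu\in L_p(\cO)\}.
\end{align*}
We omit $\cO$ when it is the whole space. Cutting off and mollifying on the group shows that $C_0^\infty$ is dense in $\bS_p$ and in $S_p$.

All coefficient matrices are real and measurable, not necessarily symmetric, and satisfy
\begin{equation}\label{ell}
a\xi\cdot\xi\ge\delta|\xi|^2,\qquad |a\xi|\le\delta^{-1}|\xi|
\end{equation}
for a fixed $\delta\in(0,1)$. Let $\cA$ be the class of matrices $a=a(t,x_1)$ satisfying \eqref{ell} such that
$$
a^{11}=\beta(c_1t+c_2x_1)
$$
for a measurable function $\beta$ and constants with $c_1^2+c_2^2=1$. Let $\cA_0\subset\cA$ consist of the matrices $\operatorname{diag}(a^{11},1,\ldots,1)$. Both classes are invariant under left translations, dilations, and the map $(t,x)\mapsto(-t,-x)$.

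\begin{assumption}[$\gamma$]\label{assum}
There is $R_0\in(0,1]$ such that, for every cylinder $Q$ of radius at most $R_0$, there exist $\bar a\in\cA$ and an orthogonal matrix $O$ with
$$
\big(|a-O^{T}\bar a(t,(Ox)_1)O|\big)_Q\le\gamma .
$$
\end{assumption}

The direction of measurability may thus depend on the cylinder, as in \cite{K2} for elliptic equations.

\begin{theorem}[Divergence case]\label{thmdiv}
Let $p\in(1,\infty)$. There is $\gamma_0=\gamma_0(d,\delta,p)>0$ such that, under Assumption \ref{assum} $(\gamma_0)$, the following holds for $\lambda\ge\lambda_0(d,\delta,p,R_0)$. For any $g,f\in L_p$, equation \eqref{div} has a unique solution $u\in\bS_p$, and
\begin{equation}\label{estdiv}
\|Du\|_p+\sqrt\lambda\|u\|_p\le N\|g\|_p+N\lambda^{-1/2}\|f\|_p,
\end{equation}
where $N=N(d,\delta,p)$. If $a\in\cA$, then every $\lambda>0$ is admissible.
\end{theorem}

\begin{theorem}[Non-divergence case]\label{thmnondiv}
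Let $p\in(1,\infty)$. There is $\gamma_0=\gamma_0(d,\delta,p)>0$ such that, under Assumption \ref{assum} $(\gamma_0)$, the following holds for $\lambda\ge\lambda_0(d,\delta,p,R_0)$. For any $f\in L_p$, equation \eqref{nondiv} has a unique solution $u\in S_p$, and
\begin{equation}\label{estnondiv}
\|Yu\|_p+\|D^2u\|_p+\sqrt\lambda\|Du\|_p+\lambda\|u\|_p\le N\|f\|_p,
\end{equation}
where $N=N(d,\delta,p)$. If $a\in\cA$, then every $\lambda>0$ is admissible.
\end{theorem}

\begin{remark}\label{remex}
The case in which $\bar a$ depends only on $t$ corresponds to \cite{DY1,DY2}. Assumption \ref{assum} also holds, for every $\gamma>0$, if the entries with $(i,j)\ne(1,1)$ are measurable in $(t,x_1)$ and uniformly continuous in $(x',v)$, and one of the following is true.
\begin{enumerate}
\item[(i)] $a^{11}=a^{11}(t,x,v)$ is measurable in $t$ and uniformly continuous in $(x,v)$.
\item[(ii)] $a^{11}=a^{11}(x_1,v)$ is measurable in $x_1$ and uniformly continuous in $v$.
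\end{enumerate}
The moduli of continuity are understood to be uniform in the other variables. To see this, freeze the continuous variables along the axis $(x_0+(t-t_0)v_0,v_0)$ of the cylinder.
\end{remark}

\begin{remark}\label{remcons}
The proofs give two further properties. If the data vanish for $t<t_0$, then so does $u$, so the Cauchy problem with zero initial data is included. If the hypotheses hold for two exponents and the data belong to both spaces, then the two solutions coincide.
\end{remark}

\begin{theorem}[Failure for $a^{11}(t,x_1)$]\label{thmcounter}
Let $d=1$. For every $\varepsilon\in(0,1)$ there is $p_0<\infty$ with the following property. If $p>p_0$, then there are no constants $N$ and $\lambda\ge0$ such that
\begin{equation}\label{false}
\|D^2u\|_p\le N\|Yu-aD^2u+\lambda u\|_p
\end{equation}
for all $u\in S_p$ and all measurable $a=a(t,x)$ with $|a-1|\le\varepsilon$.
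\end{theorem}

\section{Auxiliary results}\label{sec3}

A matrix $a\in\cA$ does not depend on $v$. The operators in \eqref{div} and \eqref{nondiv} then agree and depend only on the symmetric part of $a$. In Sections \ref{sec3}--\ref{sec5} we therefore take $a\in\cA$ symmetric and write
$$
Pu=Yu-a^{ij}D_{ij}u=Yu-\dv(aDu).
$$
We use two known results.

\smallskip\noindent
{\bf (K)} (See \cite{DY1,DY2}.) For $\lambda>0$ and $p\in(1,\infty)$, the operator $Y-\Delta+\lambda$ is an isomorphism from $S_p$ onto $L_p$ and from $\bS_p$ onto $\bH_p^{-1}$. Its inverse $\cK_\lambda$ is the group convolution with $e^{-\lambda t}\Gamma$, where $\Gamma$ is Kolmogorov's fundamental solution. In particular, $\cK_\lambda$ does not depend on $p$ and preserves the property of vanishing for $t<t_0$.

\smallskip\noindent
{\bf (H)} (See \cite{GIMV}.) Let $a$ be symmetric and satisfy \eqref{ell}, and let $h\in\bS_2(Q_1)$ solve $Yh=\dv(aDh)$ in $Q_1$. Then, for $r\in(0,1)$,
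$$
\|h\|_{C^\alpha(Q_r)}\le N(d,\delta,r)\|h\|_{L_1(Q_1)},\qquad\alpha=\alpha(d,\delta)>0.
$$
The result is stated in \cite{GIMV} for backward cylinders and with the $L_2$ norm on the right. The form above follows by the usual covering and interpolation arguments.

\smallskip
For $j\ge2$ let $X_j=D_j+t\partial_{x_j}$.

\begin{lemma}\label{lemtan}
Let $a\in\cA$, $r\in(0,1)$, and let $h\in\bS_2(Q_1)$ satisfy $Ph=0$ in $Q_1$. Let $X$ be one of the fields $\partial_{x_j}$ or $X_j$ with $j\ge2$. If $a\in\cA_0$, we also allow $X=c_1\partial_{x_1}-c_2\partial_t$. Then $Xh\in\bS_2(Q_r)$, $PXh=0$ in $Q_r$, and
$$
\sup_{Q_r}|Xh|\le N(d,\delta,r)\|h\|_{L_1(Q_1)}.
$$
The same bound holds for $D_jh$ and $D_{ij}h$ when $i,j\ge2$.
\end{lemma}

\begin{proof}
The flow $\Phi_\varepsilon$ of $X$ consists of left translations that leave $a$ unchanged. Hence the quotients $|\varepsilon|^{-\theta}(h\circ\Phi_\varepsilon-h)$ are solutions in smaller cylinders. If they are bounded uniformly in $\varepsilon$, then (H) bounds them in $C^\alpha$. By \cite[Lemma 5.6]{CC}, applied along the orbits, $h$ is then H\"older continuous of order $\theta+\alpha$ along the orbits if $\theta+\alpha<1$, and Lipschitz along them if $\theta+\alpha>1$.

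Decrease $\alpha$ so that $1/\alpha$ is not an integer, and start with $\theta=\alpha$. Finitely many steps give the bound for $Xh$. The Caccioppoli inequality bounds the $v$-gradients of the quotients with $\theta=1$ in $L_2$, so $Xh$ is a solution. The last assertion follows by iteration, because $D_j=X_j-t\partial_{x_j}$.
\end{proof}

The method of velocity moments in the next proof is taken from \cite{AAMN}.

\begin{lemma}\label{lempoin}
Let $s\in(1,\infty)$, and let $\|\cdot\|$ be the norm of $L_s(Q_1)$.
\begin{enumerate}
\item[(i)] If $u\in\bS_s(Q_1)$ and $Yu=\dv G$, then there is a constant $\ell$ such that $\|u-\ell\|\le N(\|Du\|+\|G\|)$.
\item[(ii)] If $u\in S_s(Q_1)$, then there is a polynomial $\ell$ with $Y\ell=0$ and $D^2\ell=0$ such that $\|u-\ell\|\le N(\|D^2u\|+\|Yu\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=(t,x)$ and $V=(1,v)$, so that $Y=V\cdot\nabla_y$. On the convex set $\{|t|<1,\,|x|<1\}$ we use Ne\v cas' inequalities \cite{Ne},
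$$
\inf_{c}\|\phi-c\|_{W_s^{-k}}\le N\|\nabla_y\phi\|_{W_s^{-k-1}},\qquad k=0,1.
$$

(i) The Poincar\'e inequality in $v$ gives $u=A(y)+E$ with $\|E\|\le N\|Du\|$. Then $V\cdot\nabla_yA=\dv G-V\cdot\nabla_yE$. Integrate this identity in $v$ against functions in $C_0^\infty(\{|v|<1\})$ that are dual to $1,v_1,\ldots,v_d$. We get $\|\nabla_yA\|_{W_s^{-1}}\le N(\|G\|+\|E\|)$, and (i) follows.

(ii) Now $u=A(y)\cdot V+E$, where $A$ takes values in $\bR^{1+d}$ and $\|E\|\le N\|D^2u\|$. Let $e$ be the symmetric part of $\nabla_yA$. Then
$$
eV\cdot V=Yu-V\cdot\nabla_yE.
$$
Testing with functions dual to the monomials in $v$ of degree at most two gives $\|e\|_{W_s^{-1}}\le N(\|Yu\|+\|E\|)$. Since $\partial_{jk}A_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$, Ne\v cas' inequalities give an affine field $A^0(y)$ with antisymmetric gradient such that $\|A-A^0\|_{L_s}\le N\|e\|_{W_s^{-1}}$. Take $\ell=A^0(y)\cdot V$.
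\end{proof}

\section{\texorpdfstring{$L_2$}{L2} estimates for equations with measurable coefficients}\label{sec4}

In this section $\|\cdot\|$ is the $L_2$ norm in all variables on which the function depends. The first lemma is a form of Bouchut's transfer of regularity \cite{Bo}.

\begin{lemma}\label{lemhypo}
Let $\tau\in\bR$ and $\xi\in\bR^d\setminus\{0\}$. If a complex-valued $w\in C_0^\infty(\bR^d)$ satisfies $i(\tau+\xi\cdot v)w=\dv G+F$, then
$$
|\xi|^{1/3}\|w\|\le N\big(\|Dw\|+\|G\|+|\xi|^{-1/3}\|F\|\big).
$$
\end{lemma}

\begin{proof}
After a rotation, a dilation, and a translation in $v$, the equation reads $iv_1w=\dv G+F$. Multiplying by $v_1(1+v_1^2)^{-1}\bar w$ gives
$$
\int\frac{v_1^2|w|^2}{1+v_1^2}\,dv\le\|G\|(\|Dw\|+\|w\|)+\|F\|\|w\|.
$$
Since $\sup_{v_1}|w|^2\le2\int|w||D_1w|\,dv_1$, we also have $\int(1+v_1^2)^{-1}|w|^2dv\le2\pi\|w\|\|Dw\|$. Add the two inequalities and use Young's inequality.
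\end{proof}

\begin{lemma}\label{lemL2tan}
Let $a\in\cA$ and $u\in C_0^\infty$. Then $\|DD_ju\|\le N(d,\delta)\|Pu\|$ for $j\ge2$. If $a$ depends only on $t$, this also holds for $j=1$.
\end{lemma}

\begin{proof}
Let $f=Pu$, and let a hat denote the Fourier transform in $x'$, evaluated at a fixed $\xi'\ne0$. Since $a$ is independent of $x'$, the energy inequality gives $\delta\|D\hat u\|^2\le\|\hat f\|\|\hat u\|$. Next, transform the equation $Yu=\dv(aDu)+f$ in all of $(t,x)$ and apply Lemma \ref{lemhypo}. As $|\xi|\ge|\xi'|$, Plancherel's theorem in $(t,x_1)$ yields
$$
|\xi'|^{1/3}\|\hat u\|\le N\|D\hat u\|+N|\xi'|^{-1/3}\|\hat f\|.
$$
The two inequalities imply $|\xi'|^{2/3}\|\hat u\|+|\xi'|^{1/3}\|D\hat u\|\le N\|\hat f\|$. Consequently,
$$
\Big|\int\partial_{x_j}u\,D_ju\,dz\Big|\le N\|f\|^2,\qquad j\ge2 .
$$
Multiply $Pu=f$ by $-D_j^2u$ and use $D_jY=YD_j+\partial_{x_j}$. With no summation in $j$, we get
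$$
\int aDD_ju\cdot DD_ju\,dz=-\int fD_j^2u\,dz-\int\partial_{x_j}u\,D_ju\,dz,
$$
which proves the estimate. If $a=a(t)$, use the Fourier transform in all of $x$ from the start.
\end{proof}

The next lemma is the main step of this section.

\begin{lemma}\label{lemL2one}
Let $d=1$, $a\in\cA$, and $u\in C_0^\infty$. Then $\|D^2u\|\le N(\delta)\|Pu\|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemL2tan} we may assume $c_2\ne0$. After the left translation by $(0,0,-c_1/c_2)$ we have $a=a(x)$. Take the Fourier transform in $t$. A dilation and complex conjugation reduce every nonzero frequency to $\tau=1$. It therefore suffices to prove $\|w_{vv}\|\le N\|f\|$ for $w\in C_0^\infty(\bR^2)$ and
\begin{equation}\label{oned}
f=iw+vw_x-a(x)w_{vv}.
\end{equation}

{\bf Step 1}: lower order terms. Let $\varrho=(R^2+v^2)^{1/2}$ with $R\ge1$, and set
$$
I=\|\varrho^{-2/3}w\|,\qquad J=\|\varrho^{-1/3}w_v\|.
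$$
We show that $I+J\le N\|f\|$ for a suitable $R=R(\delta)$. Until $R$ is chosen, $N$ is independent of $R$.

Suppose that $V\ge1$, that $\psi\in C_0^\infty(\bR^2)$ vanishes for $|v|\ge2V$, and that $i\psi+v\psi_x=G_v+F$. We claim that
\begin{equation}\label{shell}
V^{-2/3}\|\psi\|\le NV^{-1/3}(\|\psi_v\|+\|G\|)+N\|F\|.
\end{equation}
Take the Fourier transform in $x$, so that $i(1+\xi v)\hat\psi=\hat G_v+\hat F$. For $|\xi|\ge1/(4V)$, the corresponding bound follows from Lemma \ref{lemhypo}. For $|\xi|<1/(4V)$ we have $1+\xi v\ge1/2$ on the support of $\hat\psi$. Multiplying by the conjugate of $\hat\psi$ then gives
$$
\tfrac12\|\hat\psi\|^2\le\|\hat G\|\|\hat\psi_v\|+\|\hat F\|\|\hat\psi\|,
$$
which is a stronger bound. This proves \eqref{shell}.

Take a smooth partition of unity $\{\chi_k(v)\}_{k\ge0}$ with bounded overlap such that, for $V=2^kR$, we have $|\chi_k'|\le N/V$, and $|v|<2V$ and $\varrho\sim V$ on the support of $\chi_k$. Apply \eqref{shell} with
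$$
\psi=\chi_kw,\qquad G=a\chi_kw_v,\qquad F=\chi_kf-a\chi_k'w_v,
$$
and sum the squares. The result is
$$
I\le N(J+\|f\|)+NR^{-2/3}I .
$$
On the other hand, multiply \eqref{oned} by $\varrho^{-2/3}\bar w$ and take real parts. Since $|(\varrho^{-2/3})''|\le NR^{-4/3}\varrho^{-4/3}$, we get
$$
J^2\le N\|f\|I+NR^{-4/3}I^2 .
$$
For $R=R(\delta)$ large, these two inequalities give $I+J\le N\|f\|$. We fix this $R$.

{\bf Step 2}: small velocities. Let $\chi\in C_0^\infty((-2,2))$ equal $1$ on $[-1,1]$, and let $W=\chi(v)w$. By Step 1,
$$
vW_x-aW_{vv}=F_0,\qquad\|F_0\|\le N\|f\|.
$$
In the variable $y=\int_0^xa(r)\,dr$ this becomes $vW_y-W_{vv}=F_0/a$. By density, Lemma \ref{lemL2tan} with $a=1$ holds in $S_2$. Apply it to $\eta(t/T)W(y,v)$ with $0\ne\eta\in C_0^\infty(\bR)$, and let $T\to\infty$. We obtain $\|W_{vv}\|\le N\|F_0\|$. Hence
\begin{equation}\label{small}
\int_{|v|\le1}|w_{vv}|^2\,dx\,dv\le N\|f\|^2 .
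\end{equation}

{\bf Step 3}: large velocities. Let $\theta(v)$ be smooth, with $0\le\theta\le1$, $\theta=0$ for $|v|\le1/2$, and $\theta=1$ for $|v|\ge1$. Put
$$
Mw=v^{-1}(v\theta w_v)_v=\theta w_{vv}+v^{-1}(v\theta)'w_v,
$$
and note that $|v^{-1}(v\theta)'|+|v^{-1}\theta|\le N\varrho^{-1}$. Integration by parts gives
\begin{gather*}
\operatorname{Re}\int vw_x\overline{Mw}=-\operatorname{Re}\int v\theta w_{xv}\bar w_v=0,\\
\Big|\operatorname{Re}\int iw\overline{Mw}\Big|=\Big|\operatorname{Im}\int v^{-1}\theta w\bar w_v\Big|\le NIJ.
\end{gather*}
Multiplying \eqref{oned} by $\overline{Mw}$, we therefore find
$$
\int a\theta|w_{vv}|^2\le N(\|f\|+J)\|w_{vv}\|+N\|f\|J+NIJ .
$$
Together with \eqref{small} and Step 1, this gives $\|w_{vv}\|^2\le N\|f\|\|w_{vv}\|+N\|f\|^2$, and the desired estimate follows.
\end{proof}

\begin{proposition}\label{propL2}
Theorems \ref{thmdiv} and \ref{thmnondiv} hold for $p=2$, $a\in\cA$, and all $\lambda>0$.
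\end{proposition}

\begin{proof}
Estimate \eqref{estdiv} is the energy inequality. When $g=0$ it gives $\lambda\|u\|+\sqrt\lambda\|Du\|\le N\|f\|$. So for \eqref{estnondiv} it remains to show that $\|D^2u\|\le N\|Pu\|$ for $u\in C_0^\infty$.

Lemma \ref{lemL2tan} bounds every second derivative except $D_1^2u$. Hence
$$
F:=Yu-a^{11}D_1^2u\quad\text{satisfies}\quad\|F\|\le N\|Pu\|.
$$
The measure-preserving substitution $x'\mapsto x'+tv'$ removes the term $v'\cdot\nabla_{x'}$ and does not affect $D_1$. Apply Lemma \ref{lemL2one} for each fixed $(x',v')$ and integrate. This gives $\|D_1^2u\|\le N\|F\|$.

Solvability follows from (K) by the method of continuity, since the segment joining the identity matrix to $a$ lies in $\cA$.
\end{proof}

\section{Level set argument for equations with measurable coefficients}\label{sec5}

The following lemma goes back to Caffarelli and Peral \cite{CP}. Our formulation is close to that of \cite{AM}.

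\begin{lemma}\label{lemlevel}
Let $1<s<p<q<\infty$ and $K\ge1$. Let $F\in L_s$ and $\cG\in L_p$ be nonnegative. Suppose that for every cylinder $Q$ there are $H,W\ge0$ with $F\le H+W$ in $Q$ and
$$
(W^s)_Q^{1/s}\le\inf_Q\cG,\qquad (H^q)_Q^{1/q}\le K\big(\inf_Q\cM_sF+\inf_Q\cG\big).
$$
Then $\|F\|_p\le N(d,s,p,q,K)\|\cG\|_p$.
\end{lemma}

\begin{proof}
For $\sigma>0$ the set $E(\sigma)=\{\cM_sF>\sigma\}$ is open, and $|E(\sigma)|\le N\sigma^{-s}\|F\|_s^s$. For each of its points, take the largest cylinder centered there and contained in $E(\sigma)$. By the Vitali lemma we can select disjoint cylinders $Q^k$ among these such that the cylinders $B^k=16Q^k$ cover $E(\sigma)$. By maximality, each $B^k$ contains a point outside $E(\sigma)$.

Let $A>8^{4d+2}$ and $\varepsilon\in(0,1)$. Suppose that a cylinder $Q'$ meets $B^k$ and $(F^s)_{Q'}^{1/s}>A\sigma$. Then the radius of $Q'$ is smaller than that of $B^k$, since otherwise $8Q'\supset B^k$ would contain a point outside $E(\sigma)$. Thus $Q'\subset 8B^k$, and
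$$
B^k\cap E(A\sigma)\subset\{\cM_s(F1_{8B^k})>A\sigma\}.
$$
If $\cG\le\varepsilon\sigma$ at some point of $B^k$, we use the hypothesis with $Q=8B^k$. The weak type inequalities for $\cM_s$ in $L_q$ and $L_s$ give
$$
|B^k\cap E(A\sigma)|\le N\big((K/A)^q+\varepsilon^s\big)|Q^k| .
$$
Otherwise $B^k\subset\{\cG>\varepsilon\sigma\}$. Summing in $k$, we get
$$
|E(A\sigma)|\le N\big((K/A)^q+\varepsilon^s\big)|E(\sigma)|+|\{\cG>\varepsilon\sigma\}| .
$$
Since $p<q$, we can choose $A$ and then $\varepsilon$ so that the coefficient of $|E(\sigma)|$ is at most $A^{-p}/2$. The integral $\int_0^T\sigma^{p-1}|E(\sigma)|\,d\sigma$ is finite for every $T$, because $p>s$. Multiply the last inequality by $\sigma^{p-1}$, integrate over $(0,T)$, absorb, and let $T\to\infty$.
\end{proof}

Let $\cC$ be $\cA_0$ or $\cA$. We say that $\cC$ has \emph{property} (I) if the following holds in every dimension $d\ge1$. There is $\rho=\rho(d,\delta)\in(0,1)$ such that, for all $a\in\cC$, all $q\in(2,\infty)$, and all $h\in\bS_2(Q_1)$ with $Ph=0$ in $Q_1$,
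\begin{equation}\label{propI}
\|Dh\|_{L_q(Q_\rho)}+\|D^2h\|_{L_q(Q_\rho)}\le N(d,\delta,q)\|h\|_{L_1(Q_1)}.
\end{equation}
For $\lambda>0$ and $m\in\{0,1,2\}$ set
$$
U_m[u]=\sum_{k=0}^m\lambda^{(m-k)/2}|D^ku| .
$$
The index $m=1$ will correspond to \eqref{div} and $m=2$ to \eqref{nondiv}. The size of the data is measured by
$$
\Phi_1=|g|+\lambda^{-1/2}|f|,\qquad\Phi_2=|f|.
$$

\begin{proposition}\label{propglobal}
Suppose that $\cC$ has property {\rm(I)}, and let $a\in\cC$ and $\lambda>0$.
\begin{enumerate}
\item[(a)] There is $\kappa=\kappa(d,\delta)>1$ with the following property. Let $Q$ be a cylinder, and let $h\in\bS_2(\kappa Q)$, or $h\in S_2(\kappa Q)$ if $m=2$, solve $(P+\lambda)h=0$ in $\kappa Q$. Then for $1<s\le2<q<\infty$,
\begin{equation}\label{RH}
(U_m[h]^q)_Q^{1/q}\le N(d,\delta,s,q)\,(U_m[h]^s)_{\kappa Q}^{1/s}.
\end{equation}
\item[(b)] The conclusions of Theorems \ref{thmdiv} and \ref{thmnondiv} hold for this $a$ and $\lambda$ and for all $p\in(1,\infty)$. For data in $L_2\cap L_p$, the solution is the one given by Proposition \ref{propL2}.
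\end{enumerate}
\end{proposition}

\begin{proof}
(a) First let $Ph=0$ in $Q_1$. For $m=1,2$, let $\ell$ be given by Lemma \ref{lempoin}, where we use $Yh=\dv(aDh)$ and $Yh=a^{ij}D_{ij}h$, respectively. Then $P\ell=0$ and $D^m\ell=0$. Applying \eqref{propI} to $h-\ell$ gives
\begin{equation}\label{RH0}
\|D^mh\|_{L_q(Q_\rho)}\le N\|D^mh\|_{L_s(Q_1)}.
\end{equation}
For $m=0$ this follows from (H).

To include $\lambda$ we use Agmon's device of adding a variable. By translation and dilation, we may assume $\kappa Q=Q_1$. The function $\tilde h=he^{i\sqrt\lambda v_{d+1}}$ solves the equation with $\lambda=0$ in dimension $d+1$. The new matrix $\operatorname{diag}(a,1)$ belongs to the same class. Moreover, $|D^m\tilde h|$ is comparable to $U_m[h]$. So \eqref{RH0} for the real and imaginary parts of $\tilde h$ gives \eqref{RH}, with $\kappa=2/\rho(d+1,\delta)$.

(b) Let $m\in\{1,2\}$, let the data belong to $L_2\cap L_p$, and let $u$ be the solution from Proposition \ref{propL2}.

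Suppose first that $p>2$. Given $Q$, write $u=w+h$, where $w$ is the solution with the data multiplied by $1_{\kappa Q}$. Then
$$
\|U_m[w]\|_2\le N\|\Phi_m\|_{L_2(\kappa Q)},
$$
and $h$ satisfies \eqref{RH}. Hence Lemma \ref{lemlevel} applies with $s=2$, $q=p+1$, and
$$
F=U_m[u],\quad H=U_m[h],\quad W=U_m[w],\quad\cG=N\cM_2\Phi_m .
$$
It gives $\|U_m[u]\|_p\le N\|\Phi_m\|_p$.

Now let $p<2$. The map $(t,x)\mapsto(-t,-x)$ turns the adjoint $P^*=-Y-a^{ij}D_{ij}$ into an operator of the same class. Thus the estimate with $m=1$ follows by duality. When $g=0$, it bounds $\lambda\|u\|_p+\sqrt\lambda\|Du\|_p$ by $N\|f\|_p$.

To bound $D^2u$ when $g=0$, take $\phi=(\phi^{ij})\in C_0^\infty$ and let $\psi\in S_2$ solve $(P^*+\lambda)\psi=D_{ij}\phi^{ij}$. Then
\begin{equation}\label{dual}
\int\phi^{ij}D_{ij}u\,dz=\int f\psi\,dz .
\end{equation}
This identity holds for every $f\in L_2$, so Proposition \ref{propL2} gives $\|\psi\|_2\le N\|\phi\|_2$. We now repeat the level set argument for $F=|\psi|$, using \eqref{RH} with $m=0$. The datum $\phi$ is split by a smooth cutoff that equals $1$ on $\kappa Q$ and is supported in $2\kappa Q$. The result is $\|\psi\|_{p'}\le N\|\phi\|_{p'}$, where $p'=p/(p-1)$. By \eqref{dual}, $\|D^2u\|_p\le N\|f\|_p$.

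In all cases $Yu$ is estimated from the equation. Approximating the data gives existence for data in $L_p$. Uniqueness in $\bS_p$, and hence in $S_p$, follows by pairing with solutions of the adjoint equation in $\bS_{p'}$.
\end{proof}

\begin{lemma}\label{lemloc}
Let $q\in(2,\infty)$. Suppose that either $a$ is the identity matrix, or $a\in\cA_0$ and $\cA_0$ has property {\rm(I)}. Let $u\in\bS_2(Q_r)$ satisfy $Pu=\dv G+F$ in $Q_r$, where $u,G,F\in L_q(Q_r)$. Then
$$
\|Du\|_{L_q(Q_{r/2})}\le N\big\||u|+|G|+|F|\big\|_{L_q(Q_r)},
$$
where $N=N(d,\delta,q,r)$. If $G=0$, the same bound holds for $\|D^2u\|_{L_q(Q_{r/4})}$.
\end{lemma}

\begin{proof}
For $\zeta\in C_0^\infty(Q_r)$ we have $\zeta u\in\bS_2$ and
$$
(P+1)(\zeta u)=\dv(\zeta G-2u\,aD\zeta)+\zeta F-G\cdot D\zeta+(Y\zeta+a^{ij}D_{ij}\zeta+\zeta)u .
$$
The data belong to $L_2\cap L_q$. So (K) or Proposition \ref{propglobal} (b) gives the bound for $Du$. If $G=0$, take $\zeta\in C_0^\infty(Q_{r/2})$. The right-hand side is then a function in $L_2\cap L_q$, and the non-divergence estimate applies.
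\end{proof}

\begin{proposition}\label{propI2}
Both $\cA_0$ and $\cA$ have property {\rm(I)}.
\end{proposition}

\begin{proof}
Let $Ph=0$ in $Q_1$, and normalize $h$ so that $\|h\|_{L_1(Q_1)}=1$. Below, ``bounded'' means bounded by a constant depending only on $d$, $\delta$, and $q$.

{\bf Case 1}: $a\in\cA_0$. In the coordinates $\sigma=c_1t+c_2x_1$ and $y=c_1x_1-c_2t$ we have
$$
Y=(c_1+c_2v_1)\partial_\sigma+Y',\qquad Y'=(c_1v_1-c_2)\partial_y+v'\cdot\nabla_{x'} .
$$
By (H) and Lemma \ref{lemtan}, the functions $h$ and $F=\Delta_{v'}h-Y'h$ are bounded in $Q_{1/2}$. The equation reads
$$
(c_1+c_2v_1)\partial_\sigma h-\beta(\sigma)D_1^2h=F .
$$
Replace $\sigma$ by $\tilde\sigma=\int_0^\sigma\beta(r)\,dr$ and keep the other variables. This change is bi-Lipschitz, fixes the origin, and commutes with $Y'$ and $D$. Since $d\tilde\sigma=\beta\,d\sigma$, the weak form of the equation shows that the new function $\tilde h$ satisfies
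$$
(c_1+c_2v_1)\partial_{\tilde\sigma}\tilde h-D_1^2\tilde h=F/\beta .
$$
Add $Y'\tilde h-\Delta_{v'}\tilde h=-F$ and rotate $(\tilde\sigma,y)$ back. We obtain
$$
Y\tilde h-\Delta\tilde h=(1/\beta-1)F\quad\text{in }Q_r,
$$
where $r=r(\delta)>0$ and the right-hand side is written in the new variables. Lemma \ref{lemloc} for the identity matrix bounds $D\tilde h$ and $D^2\tilde h$ in $L_q(Q_{r/4})$. Returning to $h$ gives \eqref{propI}.

{\bf Case 2}: $a\in\cA$. Let $P_0$ be the operator with the matrix $\operatorname{diag}(a^{11},1,\ldots,1)$. Since $a$ does not depend on $v$,
\begin{equation}\label{model}
P_0h=D_1\Big(2\sum_{j\ge2}a^{1j}D_jh\Big)+\sum_{i,j\ge2}(a^{ij}-\delta_{ij})D_{ij}h .
\end{equation}
By Lemma \ref{lemtan}, both sums are bounded in $Q_{1/2}$. By Case 1, Lemma \ref{lemloc} applies to $P_0$, and it bounds $Dh$ in $L_q(Q_{1/4})$.

For $j\ge2$, the functions $X_jh$ and $\partial_{x_j}h$ are bounded solutions in $Q_{1/2}$. Applying the bound just proved to them, after a dilation, we find that
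$$
DD_jh=DX_jh-tD\partial_{x_j}h
$$
is bounded in $L_q(Q_{1/8})$. The whole right-hand side of \eqref{model} is therefore bounded in $L_q(Q_{1/8})$. The second part of Lemma \ref{lemloc} now bounds $D^2h$ in $L_q(Q_{1/32})$.
\end{proof}

\section{Proofs of Theorems \ref{thmdiv} and \ref{thmnondiv}}\label{sec6}

For $a\in\cA$, both theorems follow from Propositions \ref{propglobal} and \ref{propI2}. These results are invariant under simultaneous rotations of $x$ and $v$, so they also apply to the comparison matrices in Assumption \ref{assum}. Note that \eqref{RH} remains true for the solution in $\bS_s$ or $S_s$ whose data belong to $L_s$ and vanish on $\kappa Q$. To see this, approximate the data in $L_s$ by functions in $L_s\cap L_2$ that vanish on $\kappa Q$.

We prove the two theorems together, with $m=1$ and $m=2$, respectively. Let Assumption \ref{assum} $(\gamma)$ hold with $\gamma\in(0,1)$, and fix $1<s<s_1<\min\{p,2\}$. The localization in the first two steps follows Krylov \cite{K1}.

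\smallskip
{\bf Step 1}: small support. Let $u\in\bS_p$, or $u\in S_p$ if $m=2$, be a solution. Suppose that $u$ and the data vanish outside a cylinder $Q^*$ of radius $\gamma R_0$. We claim that, for $\gamma=\gamma_0(d,\delta,p)$ small enough and all $\lambda>0$,
\begin{equation}\label{smallsupp}
\|U_m[u]\|_p\le N(d,\delta,p)\|\Phi_m\|_p .
\end{equation}

Let $Q$ be any cylinder. If the radius of $\kappa Q$ is at most $R_0$, let $\bar a$ be the comparison matrix for $\kappa Q$. Otherwise let $\bar a$ be the identity matrix. In both cases $(|a-\bar a|1_{Q^*})_{\kappa Q}\le N\gamma$.

The function $u$ solves the equation with coefficients $\bar a$ after a change of the data. If $m=1$, then $g$ is replaced by $g+(a-\bar a)Du$. If $m=2$, then $f$ is replaced by $f+(a^{ij}-\bar a^{ij})D_{ij}u$. The new data belong to $L_s$. Write $u=w+h$, where $w$ solves the equation with coefficients $\bar a$ and with the new data multiplied by $1_{\kappa Q}$. By Proposition \ref{propglobal} (b) with exponent $s$ and H\"older's inequality,
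$$
(U_m[w]^s)_{\kappa Q}^{1/s}\le N(\Phi_m^s)_{\kappa Q}^{1/s}+N\gamma^{1/s-1/s_1}(U_m[u]^{s_1})_{\kappa Q}^{1/s_1}.
$$
The function $h$ satisfies \eqref{RH} with $q=p+2$. Hence Lemma \ref{lemlevel} applies to $F=U_m[u]$ with
$$
\cG=N\cM_s\Phi_m+N\gamma^{1/s-1/s_1}\cM_{s_1}U_m[u].
$$
We obtain
$$
\|U_m[u]\|_p\le N\|\Phi_m\|_p+N\gamma^{1/s-1/s_1}\|U_m[u]\|_p ,
$$
and \eqref{smallsupp} follows if $\gamma$ is small.

\smallskip
{\bf Step 2}: general support. Take $\zeta\in C_0^\infty(Q_{\gamma_0R_0})$ with $\|\zeta\|_p=1$, and set $\zeta_{z_0}(z)=\zeta(z_0^{-1}\circ z)$. For fixed $z$, the map $z_0\mapsto z_0^{-1}\circ z$ preserves Lebesgue measure. So $\int|\zeta_{z_0}(z)|^p\,dz_0=1$, and the corresponding integrals for $Y\zeta_{z_0}$, $D\zeta_{z_0}$, and $D^2\zeta_{z_0}$ are finite and independent of $z$.

For $\eta=\zeta_{z_0}$, the function $\eta u$ solves the same equation as $u$, with the right-hand side
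\begin{align*}
&\dv(\eta g-u\,aD\eta)+\eta f-g\cdot D\eta-aDu\cdot D\eta+uY\eta&&\text{if }m=1,\\
&\eta f-(a^{ij}+a^{ji})D_i\eta D_ju+(Y\eta-a^{ij}D_{ij}\eta)u&&\text{if }m=2.
\end{align*}
Apply \eqref{smallsupp} to $\eta u$, raise it to the power $p$, and integrate in $z_0$. For $\lambda\ge1$ we get
$$
\|U_m[u]\|_p\le N\|\Phi_m\|_p+N_1\lambda^{-1/2}\big(\|U_m[u]\|_p+\|\Phi_m\|_p\big),
$$
where $N=N(d,\delta,p)$ and $N_1=N_1(d,\delta,p,R_0)$. For $\lambda\ge\lambda_0:=1+4N_1^2$, this and the equation give \eqref{estdiv} and \eqref{estnondiv}.

\smallskip
{\bf Step 3}: solvability. Every matrix on the segment joining the identity to $a$ satisfies \eqref{ell} and Assumption \ref{assum} $(\gamma_0)$. So the method of continuity and (K) give existence. The same method can be run in the subspaces of functions vanishing for $t<t_0$, and in the intersections of the spaces for two exponents. This proves Remark \ref{remcons}.\qed

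\section{Boundary value problems}\label{sec7}

Let $\Omega\subset\bR^d$ be a $C^1$ domain with unit normal $n$, and let $\Sigma=\bR\times\Omega\times\bR^d$. Put $R_xv=v-2(v\cdot n(x))n(x)$ for $x\in\partial\Omega$. Let $u\in\bS_p(\Sigma)$ and $Yu=\dv G+F$. We say that $u$ satisfies the \emph{specular reflection condition} if
\begin{equation}\label{spec}
\int_\Sigma uY\phi\,dz=\int_\Sigma(G\cdot D\phi-F\phi)\,dz
\end{equation}
for all compactly supported Lipschitz functions $\phi$ on $\overline\Sigma$ such that $\phi(t,x,v)=\phi(t,x,R_xv)$ for $x\in\partial\Omega$. For smooth $u$, this means $u(t,x,v)=u(t,x,R_xv)$ on the boundary. The condition is localized by restricting the support of $\phi$.

We begin with $\Omega=\bR^d_+=\{x_1>0\}$. Let $R=\operatorname{diag}(-1,1,\ldots,1)$ and $\sR z=(t,Rx,Rv)$. The \emph{mirror extension} leaves all functions unchanged for $x_1>0$, and for $x_1<0$ it is given by
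$$
\tilde u=u\circ\sR,\quad\tilde f=f\circ\sR,\quad\tilde g=R(g\circ\sR),\quad\tilde a=R(a\circ\sR)R .
$$

\begin{assumption}[$\gamma$]\label{assumt}
The matrix $a$ is defined on $\bR^{1+2d}$, and Assumption \ref{assum} $(\gamma)$ holds with comparison matrices that depend only on $t$.
\end{assumption}

\begin{lemma}\label{lemmirror}
For every $\gamma>0$ there is $\gamma_1=\gamma_1(d,\delta,\gamma)>0$ such that, if $a$ satisfies Assumption \ref{assumt} $(\gamma_1)$, then $\tilde a$ satisfies Assumption \ref{assum} $(\gamma)$ with $R_0$ replaced by $R_0/N(\delta,\gamma)$.
\end{lemma}

\begin{proof}
Let $L\ge1$ and $Q=Q_r(z_0)$ with $(L+2)r\le R_0$. Write $x_{01}$ and $v_{01}$ for the first components of $x_0$ and $v_0$. Since $\sR Q=Q_r(\sR z_0)$, only cylinders that meet $\{x_1=0\}$ need to be considered.

{\bf Case 1}: $|v_{01}|\ge Lr$. Let $a_+(t)$ and $a_-(t)$ be the comparison matrices for $a$ on $Q$ and on $\sR Q$. Put $l(t)=x_{01}+(t-t_0)v_{01}$, and define $\bar a(t)=a_+(t)$ where $l(t)>0$ and $\bar a(t)=Ra_-(t)R$ elsewhere. In $Q$, the signs of $x_1$ and $l(t)$ can differ only where $|l(t)|\le r^3$. This set occupies a fraction at most $1/L$ of $Q$. Hence
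$$
(|\tilde a-\bar a|)_Q\le2\gamma_1+2(\delta L)^{-1}.
$$

{\bf Case 2}: $|v_{01}|<Lr$. Then $|x_{01}|\le(L+1)r^3$. So $Q$ is contained in the $\sR$-invariant cylinder $Q'$ of radius $(L+2)r$ centered at $(t_0,(0,x_0'),(0,v_0'))$. Let $a_0(t)$ be the comparison matrix for $a$ on $Q'$. Define $\bar a=a_0(t)$ for $x_1>0$ and $\bar a=Ra_0(t)R$ for $x_1<0$. Then $\bar a^{11}=a_0^{11}(t)$, so $\bar a\in\cA$, and
$$
(|\tilde a-\bar a|)_Q\le2(L+2)^{4d+2}\gamma_1 .
$$

Choose first $L$ large and then $\gamma_1$ small.
\end{proof}

\begin{theorem}[Half space]\label{thmhalf}
Let $p\in(1,\infty)$ and $\Sigma=\bR\times\bR^d_+\times\bR^d$. There is $\gamma_1=\gamma_1(d,\delta,p)>0$ such that, under Assumption \ref{assumt} $(\gamma_1)$, the following holds for $\lambda\ge\lambda_0(d,\delta,p,R_0)$. For data in $L_p(\Sigma)$, equations \eqref{div} and \eqref{nondiv} have unique solutions, in $\bS_p(\Sigma)$ and $S_p(\Sigma)$ respectively, that satisfy the specular reflection condition. They obey \eqref{estdiv} and \eqref{estnondiv} with norms taken over $\Sigma$.
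\end{theorem}

\begin{proof}
The operator $Y$ commutes with $\sR$. For $\psi\in C_0^\infty(\bR^{1+2d})$, the function $\psi+\psi\circ\sR$ is admissible in \eqref{spec}. Conversely, the mirror extension of an admissible $\phi$ is Lipschitz. Therefore $u$ is a solution in $\Sigma$ satisfying \eqref{spec} if and only if $\tilde u$ is a solution in the whole space, in $\bS_p$ or $S_p$, with the extended coefficients and data.

By Lemma \ref{lemmirror}, Theorems \ref{thmdiv} and \ref{thmnondiv} apply to the extended equation. Its solution is $\sR$-invariant by uniqueness, so it is the mirror extension of its restriction to $\Sigma$.
\end{proof}

\begin{theorem}[Curved boundary]\label{thmcurved}
Let $\Omega$ be a $C^3$ domain and $1<s<p<\infty$. Let
$$
\cO=I\times(\Omega\cap B)\times\{|v|<V\},
$$
where $I$ is a bounded interval and $B$ is a ball. Let $\cO'$ be a set of the same form with $I'\Subset I$, $B'\Subset B$, and $V'<V$. Suppose that on $\cO$ the matrix $a$ is uniformly continuous in $(x,v)$, uniformly in $t$, and that $b$ is a bounded vector field. Let $g,f\in L_p(\cO)$, and let $u$ satisfy the specular reflection condition on $I\times(\partial\Omega\cap B)\times\{|v|<V\}$.
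\begin{enumerate}
\item[(i)] If $u\in\bS_s(\cO)$ and $Yu-\dv(aDu)+b\cdot Du=\dv g+f$, then $u\in\bS_p(\cO')$ and
$$
\|u\|_{\bS_p(\cO')}\le N\big(\|g\|_{L_p(\cO)}+\|f\|_{L_p(\cO)}+\|u\|_{\bS_s(\cO)}\big).
$$
\item[(ii)] If $u\in S_s(\cO)$ and $Yu-a^{ij}D_{ij}u+b\cdot Du=f$, then $u\in S_p(\cO')$ and
$$
\|u\|_{S_p(\cO')}\le N\big(\|f\|_{L_p(\cO)}+\|u\|_{S_s(\cO)}\big).
$$
\end{enumerate}
Here $N$ depends only on $d,\delta,s,p,\Omega,\cO,\cO'$, $\sup|b|$, and the modulus of continuity of $a$.
\end{theorem}

\begin{proof}
{\bf Step 1}: reduction to an interior estimate. We flatten the boundary as in \cite{GHJO,DGY}. Near a boundary point, write $x=\Psi(y)=\pi(y')+y_1\nu(y')$, where $\pi$ parametrizes $\partial\Omega$ and $\nu$ is the inner unit normal. The map $\Psi$ is a local $C^2$ diffeomorphism. We may assume that $J=\nabla\Psi$ is orthogonal at $y=0$. Put $v=J(y)w$ and $U(t,y,w)=u(t,x,v)$. Then
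$$
(\partial_t+w\cdot\nabla_y)U=Yu+J^{-1}\nabla^2\Psi(w,w)\cdot D_wU,\qquad D_wU=J^TDu .
$$
So $U$ solves an equation of the same type, with the matrix $J^{-1}aJ^{-T}$ and a bounded drift, for $|y|$ small, $y_1>0$, and $|w|<(V+V')/2$.

On $\{y_1=0\}$, the first column of $J$ is $\nu$ and the others are tangential. Hence $R_xJw=JRw$. The Jacobian $(\det J)^2$ is a positive $C^1$ function of $y$ alone and can be absorbed into the test function. Thus $U$ satisfies the specular reflection condition.

Extend the new matrix to the whole space, preserving ellipticity and uniform continuity in $(y,w)$. As in Remark \ref{remex}, it satisfies Assumption \ref{assumt} for every $\gamma>0$. By Lemma \ref{lemmirror}, its mirror extension satisfies Assumption \ref{assum} for every $\gamma>0$. By a covering argument, it now suffices to prove interior versions of (i) and (ii) for matrices with this last property.

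{\bf Step 2}: gain of integrability. Let $s<s_1\le p$ with $1/s-1/s_1\le1/(4d+3)$. Fix $\lambda$ so large that Theorems \ref{thmdiv} and \ref{thmnondiv} hold for both $s$ and $s_1$. The kernel $e^{-\lambda t}\Gamma$ and its $v$-gradient belong to $L_r$ for $1\le r<(4d+2)/(4d+1)$. By Young's inequality and duality, $\cK_\lambda$, $D\cK_\lambda$, and $\cK_\lambda\dv$ map $L_s$ into $L_{s_1}$. So functions in $\bS_s$ belong to $L_{s_1}$, and so do the gradients of functions in $S_s$. The same is true locally.

Let $\zeta$ be a cutoff function. In case (ii), $\zeta u\in S_s$ solves \eqref{nondiv} with a right-hand side in $L_s\cap L_{s_1}$. By Remark \ref{remcons}, $\zeta u\in S_{s_1}$.

In case (i), $\zeta u\in\bS_s$ solves \eqref{div} with the right-hand side $\dv G+F$, where $G\in L_s\cap L_{s_1}$ and $F\in L_s$. Let $k=\cK_\lambda F$, so that $k,Dk\in L_s\cap L_{s_1}$. Then $\zeta u-k$ solves \eqref{div} with the right-hand side $\dv(G+aDk-Dk)$. By Remark \ref{remcons}, $D(\zeta u)\in L_{s_1}$. The equation then shows that $u\in\bS_{s_1}$ locally.

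Each of these inclusions comes with the corresponding estimate, and finitely many steps reach the exponent $p$.
\end{proof}

\section{Necessity of the restriction on \texorpdfstring{$a^{11}$}{a11}}\label{sec8}

\begin{proof}[Proof of Theorem \ref{thmcounter}]
We may assume that $\varepsilon$ is small. We write $P_a=Y-aD^2$. Every coefficient below satisfies $|a-1|\le\varepsilon$, is piecewise constant in $t$, and has bounded derivatives of all orders in $x$. For smooth initial data with polynomially bounded derivatives, the Feynman--Kac formula gives a solution of the Cauchy problem in the same class. The comparison principle holds in this class. Put
$$
\omega=(1+x^2+v^6)^{5/12},\qquad\|\psi\|_\omega=\sup|\psi|/\omega .
$$
Then $|v\omega_x|+|\omega_v|+|\omega_{vv}|\le N\omega$. Comparison with $e^{Nt}\omega$ shows that a solution of $P_au=0$ with $u(-1,\cdot)=\psi$ satisfies
\begin{equation}\label{growth}
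|u|\le N\|\psi\|_\omega\,\omega\qquad\text{for }-1\le t\le2 .
\end{equation}

{\bf Step 1}: one amplification. Let
$$
\phi(t,x)=1_{(-1,-1/2)}(t)\cos x,\qquad a=1-\varepsilon\phi .
$$
Given $\psi$, let $u$ solve $P_au=0$ with $u(-1,\cdot)=\psi$, and set $\mu(\psi)=D^2u(0,0,0)$. For $t>-1/2$, $u$ solves the Kolmogorov equation. By \eqref{growth} and hypoellipticity, each derivative of $u$ is bounded in $Q_{1/2}$ by $N\|\psi\|_\omega$. In particular, $|\mu(\psi)|\le N\|\psi\|_\omega$. We claim that
\begin{equation}\label{gain}
\mu(v^2/2)=1+c\qquad\text{with }c>0 .
\end{equation}

For $\psi=v^2/2$ we have $u=v^2/2+t+1+w$, where $P_aw=-\varepsilon\phi$ and $w(-1,\cdot)=0$. The function
$$
w_1(t,x,v)=\int_{-1}^{\min\{t,-1/2\}}e^{-(t-r)^3/3}\cos\big(x-(t-r)v\big)\,dr
$$
solves $(Y-D^2)w_1=\phi$ and vanishes at $t=-1$. Hence $P_a(w+\varepsilon w_1)=\varepsilon^2\phi D^2w_1$. By comparison, $|w+\varepsilon w_1|\le N\varepsilon^2$ for $t\le2$. This function solves the Kolmogorov equation for $t>-1/2$, so its second derivative at the origin is $O(\varepsilon^2)$. Thus
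$$
D^2w(0,0,0)=\varepsilon\int_{1/2}^1r^2e^{-r^3/3}\,dr+O(\varepsilon^2),
$$
which proves \eqref{gain}.

{\bf Step 2}: iteration. For $\rho\in(0,1/4)$ define the linear operator
$$
T\psi(x,v)=\rho^{-2}u(-\rho^2,\rho^3x,\rho v).
$$
Let $|z|=|t|^{1/2}+|x|^{1/3}+|v|$. Subtract from $u$ its Taylor polynomial at the origin in the monomials $1,v,t,v^2$. For $|z|<1/2$ the remainder is at most $N\|\psi\|_\omega|z|^3$. For $|z|\ge1/2$ and $t=-\rho^2$ it is at most $N\|\psi\|_\omega|z|^{5/2}$, by \eqref{growth}. Consequently,
$$
T\psi=\mu(\psi)v^2/2+\ell(v)+e,\qquad\|e\|_\omega\le N\rho^{1/2}\|\psi\|_\omega,
$$
where $\ell$ is affine and $N$ is independent of $\rho$. Affine functions of $v$ are solutions, so $T$ maps them to affine functions.

We claim that, for $\eta>0$ small and then $\rho$ small,
\begin{equation}\label{cone}
T^n(v^2/2)=M_nv^2/2+\ell_n(v)+e_n,\quad M_n\ge(1+c/2)^n,\quad\|e_n\|_\omega\le\eta M_n,
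\end{equation}
with $\ell_n$ affine. This is clear for $n=0$. If it holds for $n$, then the preceding decomposition, applied to $M_nv^2/2+e_n$, gives
$$
M_{n+1}\ge(1+c-N\eta)M_n,\qquad\|e_{n+1}\|_\omega\le N\rho^{1/2}(1+\eta)M_n .
$$
So \eqref{cone} follows once $N\eta\le c/2$ and $N\rho^{1/2}(1+\eta)\le\eta$.

Now let
$$
a_n(t,x)=1-\varepsilon\sum_{k=0}^{n-1}\phi(\rho^{-2k}t,\rho^{-3k}x).
$$
The terms have disjoint supports in $t$, so $|a_n-1|\le\varepsilon$. Let $u_n$ solve $P_{a_n}u_n=0$ with $u_n(-1,\cdot)=v^2/2$. For $t>-1$, the function $\rho^{-2n}u_n(\rho^{2n}t,\rho^{3n}x,\rho^nv)$ solves the Kolmogorov equation with initial data $T^n(v^2/2)$. By \eqref{cone}, \eqref{growth}, and interior estimates, $|D^2u_n-M_n|\le N\eta M_n$ in $Q_{\rho^n/2}$. We may assume that $\eta$ was chosen so that $N\eta\le1/2$. Then
\begin{equation}\label{blow}
\|D^2u_n\|_{L_p(Q_{1/2})}\ge N^{-1}(1+c/2)^n\rho^{6n/p}\to\infty
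\end{equation}
for $p>p_0:=\max\{1,\ 6\log(1/\rho)/\log(1+c/2)\}$.

{\bf Step 3}: conclusion. Suppose that \eqref{false} holds for some $p>p_0$. Let $w_n=u_n-v^2/2-t-1$, extended by zero for $t<-1$. Then $P_{a_n}w_n=a_n-1$, and $|w_n|\le3$ for $t\le2$. For each $n$, the Feynman--Kac formula shows that the derivatives of $w_n$ in $(x,v)$ are bounded for $t\le2$.

Take $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$, and put $W_n=\chi(t)\omega^{-2}w_n\in S_p$. With $N$ independent of $n$, we have $\|W_n\|_p\le N$ and
$$
|(P_{a_n}+\lambda)W_n|\le N\omega^{-2}1_{|t|<2}+N|DW_n| .
$$
By \eqref{false} and the inequality $\|DW_n\|_p\le N\|W_n\|_p^{1/2}\|D^2W_n\|_p^{1/2}$, the norms $\|DW_n\|_p$ and $\|D^2W_n\|_p$ are bounded in $n$. Hence $D^2u_n$ is bounded in $L_p(Q_{1/2})$, which contradicts \eqref{blow}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, and M. Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE 17 (2024).

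\bibitem{AM} P. Auscher and J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I}, Adv. Math. 212 (2007).

\bibitem{Bo} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002).

\bibitem{BCM} M. Bramanti, M. C. Cerutti, and M. Manfredini, \emph{$L^p$ estimates for some ultraparabolic operators with discontinuous coefficients}, J. Math. Anal. Appl. 200 (1996).

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998).

\bibitem{Do} H. Dong, \emph{Solvability of second-order equations with hierarchically partially BMO coefficients}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{DGY} H. Dong, Y. Guo, and T. Yastrzhembskiy, \emph{Kinetic Fokker--Planck and Landau equations with specular reflection boundary condition}, Kinet. Relat. Models 15 (2022).

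\bibitem{DK} H. Dong and D. Kim, \emph{Time fractional parabolic equations with measurable coefficients and embeddings for fractional parabolic Sobolev spaces}, arXiv:2103.03410.

\bibitem{DL} H. Dong and Z. Li, \emph{On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle}, arXiv:2609.25568.

\bibitem{DY1} H. Dong and T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in nondivergence form}, Arch. Ration. Mech. Anal. 245 (2022).

\bibitem{DY2} H. Dong and T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in divergence form}, SIAM J. Math. Anal. 56 (2024).

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, and A. F. Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

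\bibitem{GHJO} Y. Guo, H. J. Hwang, J. W. Jang, and Z. Ouyang, \emph{The Landau equation with the specular reflection boundary condition}, Arch. Ration. Mech. Anal. 236 (2020); correction, 240 (2021).

\bibitem{KK} D. Kim and N. V. Krylov, \emph{Parabolic equations with measurable coefficients}, Potential Anal. 26 (2007).

\bibitem{K1} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007).

\bibitem{K2} N. V. Krylov, \emph{Second-order elliptic equations with variably partially VMO coefficients}, J. Funct. Anal. 257 (2009).

\bibitem{K3} N. V. Krylov, \emph{On parabolic equations in one space dimension}, Comm. Partial Differential Equations 41 (2016).

\bibitem{MP} M. Manfredini and S. Polidoro, \emph{Interior regularity for weak solutions of ultraparabolic equations in divergence form with discontinuous coefficients}, Boll. Unione Mat. Ital. Sez. B (8) 1 (1998).

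\bibitem{Ne} J. Ne\v cas, \emph{Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercitivit\'e des formes formellement positives}, in \'Equations aux d\'eriv\'ees partielles, Presses Univ. Montr\'eal, 1966.

\bibitem{RW} X. Ros-Oton and M. Weidner, \emph{Optimal regularity for kinetic Fokker--Planck equations in domains}, preprint, 2025.

\bibitem{Zh} Y. Zhu, \emph{Regularity of kinetic Fokker--Planck equations in bounded domains}, Ann. H. Lebesgue 7 (2024).

\end{thebibliography}

\end{document}
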